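\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\OF}{\mathcal O_F}
\newcommand{\ov}{\overline}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Counting real quadratic fields with universal lattices]
{The number of real quadratic fields admitting universal lattices of a given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r$, we determine the order of magnitude of the number of real quadratic
fields $F$ of discriminant at most $X$ that admit a positive definite universal
$\OF$-lattice of rank $r$. This number is known to be bounded for $r\le 7$. We prove
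that it has order $\sqrt X$ for $8\le r\le 11$ and order $\sqrt X\log X$ for every
$r\ge 12$.
\end{abstract}

\maketitle

\section{Introduction}

For a totally real number field $F$, we write $\OF$ for its ring of integers and
$\OF^+$ for the set of totally positive elements of $\OF$. By an {\it $\OF$-lattice of
rank $r$} we mean a finitely generated $\OF$-module $L$ spanning an $r$-dimensional
quadratic space $(V,Q)$ over $F$, such that $Q(L)\subseteq\OF$. All such lattices in
this paper are {\it positive definite}, that is, $Q(v)\in\OF^+$ for $0\ne v\in L$. Let
$B$ be the symmetric bilinear form with $B(v,v)=Q(v)$. We call $L$ {\it classic} if
$B(L,L)\subseteq\OF$, and {\it universal} if $\OF^+\subseteq Q(L)$.

Every $F$ has a universal lattice by the work of Hsia, Kitaoka and Kneser \cite{HKK},
but small ranks are exceptional. Chan, M.-H. Kim and Raghavan \cite{CKR} found that
$\q(\sqrt2)$, $\q(\sqrt3)$ and $\q(\sqrt5)$ are the only real quadratic fields with a
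classic universal ternary lattice. Kala, Kominers, Oller and Yatsyna \cite{KKOY}
recently settled Kitaoka's Conjecture by showing that no other totally real field has a
classic universal ternary form. The minimal rank is unbounded among real quadratic
fields by Blomer and Kala \cite{BK}, and among the fields of any given degree greater
than one by Yatsyna \cite{Y2}. See also Oller \cite{Ol} for cubic fields.

How many fields, then, admit a universal lattice of a given rank? Let $\cN_r(X)$ be the
number of real quadratic fields of discriminant at most $X$ with a universal lattice of
rank $r$. B. M. Kim \cite{Ki} constructed universal lattices of rank $8$ over
$\q(\sqrt{n^2-1})$ for square-free $n^2-1$, so $\cN_r(X)\gg\sqrt X$ for $r\ge8$.
B. M. Kim, M.-H. Kim and Park \cite{KKP} proved that $\cN_7(X)$ is bounded, so the
behavior of $\cN_r(X)$ changes at $r=8$. For general $r$, the upper bound given by Kala,
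Yatsyna and \.Zmija \cite{KYZ} is $O(X^{7/8}(\log X)^{3/2})$.

In this paper, we show that the order of growth changes exactly once more, at $r=12$.
Together with \cite{KKP}, our main theorem gives, as $X\to\infty$,
$$
\cN_r(X)\asymp
\begin{cases}
1 & \text{if } 3\le r\le 7,\\
\sqrt X & \text{if } 8\le r\le 11,\\
\sqrt X\,\log X & \text{if } r\ge 12.
\end{cases}
$$
The same holds if only classic lattices are allowed. Thus, however large the fixed rank
$r$ is, a positive proportion of the real quadratic fields with a universal lattice of
rank $r$ already have one of rank $12$. We also prove that all the fields counted by
$\cN_r(X)$, apart from $O(X^{1/2-\tau})$ of them for some $\tau>0$, have fundamental unit
less than $\Delta^{1+\varepsilon}$, where $\Delta$ is the discriminant.

The upper bounds are obtained in three stages. First, a universal lattice of bounded rank
confines every tail of the continued fraction attached to $F$ to a set of box dimension
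at most $1/2$. This places almost all the fields in question in a controlled number of
one-parameter families. Second, unless a family is accounted for by a small unit, the
tails of most of its members leave that set, and we save a power of $X$. This is the
main step (Lemmas \ref{small} and \ref{large}). Third, the sum over the remaining
families converges, except for a single logarithm coming from palindromes with a large
middle term. Such a term forces the rank to be at least $12$.

Several ingredients come from earlier work. The connection with continued fractions goes
back to \cite{DS,BK}, and the use of positive linear forms to pass from $L$ to
$\z$-lattices to \cite{Y1,KT}. Our families generalize those with a prescribed period
\cite{Fr}. The main step is related to Schinzel's theorem \cite{Sc} on periods in
quadratic families, but we need estimates that are uniform in the family. Lemma
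\ref{twelve} extends the argument of \cite{KKP} from two elements to three. The estimate
of \cite{KYZ} is not used.

\section{Lemmas}

We fix $r\ge1$ and put $\kappa=4^{-r}$. Implied constants may depend on $r$ and on the
fixed parameters $\varepsilon,\delta,\eta$ introduced below.

A {\it word} is a finite, possibly empty, sequence $w=(c_1,\dots,c_n)$ of integers
$c_i\ge2$, called its {\it letters}. Its reversal is denoted by $\tilde w$. We define
$e_i=(-p_i,q_i)\in\z^2$ for $0\le i\le n+1$ by
$$e_0=(1,0),\qquad e_1=(0,1),\qquad e_{i+1}=c_ie_i-e_{i-1},$$
and we put $|w|=q_{n+1}$ and $p(w)=p_{n+1}$. The following facts are standard. We have
$q_ip_{i+1}-p_iq_{i+1}=1$, the $q_i$ increase strictly, $0\le p(w)<|w|$, and
$$\frac{p(w)}{|w|}=\cfrac{1}{c_1-\cfrac{1}{c_2-\dots-\cfrac{1}{c_n}}}.$$
This fraction determines $w$. Moreover $|\tilde w|=|w|$ and $p(\tilde w)=q_n$, while
$p(w)=|(c_2,\dots,c_n)|$ for $n\ge1$. For the concatenation of two words,
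\begin{equation}\label{concat}
|uv|=|u||v|-p(\tilde u)p(v).
\end{equation}

For $0\le i\le n$, let $\lambda_i:\z^2\to\z$ be the linear form with
$\lambda_i(e_i)=\lambda_i(e_{i+1})=1$. We call $w$ {\it admissible} if there are a free
$\z$-module $M$ of rank at most $2r$ and a pair of integer-valued quadratic forms
$\Phi:M\to\z^2$ such that
\begin{itemize}
\item $e_0,\dots,e_{n+1}\in\Phi(M)$, and
\item $\lambda_0\circ\Phi,\dots,\lambda_n\circ\Phi$ are positive definite.
\end{itemize}
A change of basis in $\z^2$ shows that the reversal of an admissible word is admissible,
and so is every block of consecutive letters.

\begin{lem}\label{basic}
Let $w$ be admissible. Then $w$ has at most $4^r-2$ consecutive letters equal to $2$, it
has $O(\log|w|)$ letters in all, and $p(w)\le(1-\kappa)|w|$. If $w=uv$, then
\begin{equation}\label{mult}
\kappa|u||v|\le|w|\le|u||v|.
\end{equation}
\end{lem}

\begin{proof}
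If $c_1=\dots=c_k=2$, then $\lambda_0(e_i)=1$ for $0\le i\le k+1$. Choose $v_i\in M$ with
$\Phi(v_i)=e_i$. If $v_i\equiv v_j\pmod{2M}$ with $i\ne j$, then $\lambda_0\circ\Phi$
takes positive integer values with sum $1$ at the two vectors $(v_i\pm v_j)/2$, which is
impossible. So $k+2\le4^r$, and the same applies to any run of $2$'s.

If $w$ begins with exactly $k$ letters $2$, then
$p(w)/|w|\le(k+1)/(k+2)\le1-\kappa$. For the reversed prefixes of $w$, this says that
$q_i\le(1-\kappa)q_{i+1}$, which bounds the number of letters. Finally (\ref{mult})
follows from (\ref{concat}).
\end{proof}

For $Z\ge1$, let $w[Z]$ be the longest prefix $u$ of $w$ with $|u|\le Z$. The next lemma
says that, at one of $2r$ prescribed scales, a long prefix is determined by a small
amount of data.

\begin{lem}\label{compress}
Put $C=2r(2r+1)$. For $2\le Z\le Z'$, there is a set $\cS(Z,Z')$ of $O(Z^C\log Z')$
words with the following property. If $w$ is admissible and
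$2\le Z_0\le\dots\le Z_{2r}$, then
$$w[Z_{j+1}]\in\cS(Z_j,Z_{j+1})\quad\text{for some }0\le j<2r.$$
\end{lem}

\begin{proof}
We include in every $\cS(Z,Z')$ the $O(1)$ admissible words consisting only of $2$'s. For
any other admissible $w$, let $c_k$ be its first letter exceeding $2$, so that $k<4^r$.
The form $\mu(x,y)=(k+1)x+ky$ has $\mu(e_k)=1$ and $\mu(e_{k-1})=2$. Since
$\lambda_{k-1}(e_{k-1})=1$ and $\lambda_k(e_{k-1})=c_k-1\ge2$, it is a convex combination
of $\lambda_{k-1}$ and $\lambda_k$. Hence $\mu\circ\Phi$ is positive definite.

Choose $v_i\in M$ with $\Phi(v_i)=e_i$, and let $V_j$ be the $\q$-span of the $v_i$ with
$q_i\le Z_j$. These $2r+1$ spaces are nested and nonzero, so $V_j=V_{j+1}$ for some $j$.
Put $M'=M\cap V_j$. The space $V_j$ is spanned by vectors of $M'$ at which
$(\lambda_0+\mu)\circ\Phi$ is $O(Z_j)$. By Minkowski reduction, $M'$ has a basis of such
vectors. In this basis, the coefficients of $\lambda_0\circ\Phi$ and $\mu\circ\Phi$ are
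$O(Z_j)$ by the Cauchy--Schwarz inequality, and therefore so are those of $\Phi$. This
leaves $O(Z_j^C)$ possibilities for the set $\Phi(M')$.

Write $w[Z_{j+1}]=(c_1,\dots,c_l)$. Then $e_0,\dots,e_{l+1}\in\Phi(M')$. The form
$\lambda_i$ is positive at every nonzero point of $\Phi(M')$, and
$\lambda_i(ce_i-e_{i-1})=c-c_i+1$. Hence
$$c_i=\min\{c\in\z \mid ce_i-e_{i-1}\in\Phi(M')\}\qquad(1\le i\le l).$$
So $w[Z_{j+1}]$ is determined by $\Phi(M')$ and $l$, and $l\ll\log Z_{j+1}$.
\end{proof}

\begin{lem}\label{sum}
For every $\varepsilon>0$, the sum $\sum|w|^{-1-\varepsilon}$ over all admissible words
converges.
\end{lem}

\begin{proof}
We may assume $\varepsilon\le1$. Put $Z_{j+1}=Z_j^{(C+1)/\varepsilon}$, with $Z_0$ to be
chosen. Let $\mathcal B$ be the set of words $uc$, where $c$ is a letter, such that
$u\in\cS(Z_j,Z_{j+1})$ and $|uc|>Z_{j+1}$ for some $j<2r$. For fixed $u$ the integers
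$|uc|$ are distinct, so
$$\sum_{b\in\mathcal B}|b|^{-1-\varepsilon}
\ll\sum_{j<2r}Z_j^C\,Z_{j+1}^{-\varepsilon}\log Z_{j+1}\ll\frac{\log Z_0}{Z_0}.$$
Fix $Z_0$ so that the left side is at most $\kappa^2/2$. By repeated use of Lemma
\ref{compress}, every admissible word is of the form $w=b_1\cdots b_lv$ with
$b_i\in\mathcal B$ and $|v|\le Z_{2r}$. There are finitely many such $v$, and
$|w|\ge\kappa^l|b_1|\cdots|b_l|$ by (\ref{mult}). So the words with a given $l$
contribute $O(2^{-l})$.
\end{proof}

The {\it expansion} of an irrational $y\in(0,1)$ is the sequence $c_1,c_2,\dots$ given by
$$y_0=y,\qquad c_i=\lceil1/y_{i-1}\rceil,\qquad y_i=c_i-1/y_{i-1}.$$
We call the numbers $y_i$ the {\it tails} of $y$. For $w=(c_1,\dots,c_n)$, we have
\begin{equation}\label{tail}
y=\frac{p(w)}{|w|}+\frac{y_n}{|w|\,(|w|-p(\tilde w)y_n)}.
\end{equation}
Let $\cE$ be the set of those $y$ for which every prefix of the expansion is admissible.
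If $y\in\cE$, then all its tails lie in $\cE$. Lemma \ref{basic} shows that
$\cE\subseteq(0,1-\kappa]$. As $y_n<2/c_{n+1}$, it also gives
\begin{equation}\label{approx}
0<y-\frac{p(w)}{|w|}\ll\frac1{|w|\,|wc_{n+1}|}\qquad(y\in\cE).
\end{equation}

\begin{lem}\label{cover}
For $H\ge1$ and $\varepsilon>0$, the set $\cE$ is covered by $O(H^{1/2+\varepsilon})$
intervals of length $1/H$. In particular, $O(H^{2/3})$ such intervals suffice.
\end{lem}

\begin{proof}
Let $w$ be the longest prefix of the expansion of $y\in\cE$ with $|w|\le\sqrt H$. By
(\ref{approx}), the numbers $y$ with a given $w$ are covered by $O(\sqrt H/|w|)$
intervals of length $1/H$. Sum over $w$, using Lemma \ref{sum}.
\end{proof}

We now turn to a real quadratic field $F$. Let $\Delta$ be its discriminant, and let
$\ov\alpha$ denote the conjugate of $\alpha\in F$. An element of $\OF$ is {\it primitive}
if no rational prime divides it. Let $T$ be the integer with $T\equiv\Delta\pmod2$ and
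$\sqrt\Delta<T<\sqrt\Delta+2$, and define $N$ by $\Delta=T^2-4N$. Put
$$\beta_0=1,\qquad\beta_1=\frac{T+\sqrt\Delta}2.$$
By the {\it expansion of $F$} we mean the expansion $c_1,c_2,\dots$ of
$y_0=\ov{\beta_1}\in(0,1)$. As in \cite{Hi}, we put
$$\beta_{i+1}=c_i\beta_i-\beta_{i-1},\qquad m_i=\beta_i\ov{\beta_i}.$$
Then $\beta_i=q_i\beta_1-p_i$ increases to infinity, and
\begin{equation}\label{det}
\ov{\beta_{i+1}}/\ov{\beta_i}=y_i,\qquad
\beta_{i+1}\ov{\beta_i}-\beta_i\ov{\beta_{i+1}}=\sqrt\Delta.
\end{equation}
So $\beta_i,\beta_{i+1}$ form a $\z$-basis of $\OF$ consisting of totally positive
elements.

\begin{lem}\label{field}
The following hold.

\noindent$(1)$ $(c_i-2)m_i<\sqrt\Delta$ for all $i\ge1$.

\noindent$(2)$ If $\alpha\in\OF^+$ is primitive, $\alpha>\ov\alpha$ and
$\alpha\ov\alpha<\sqrt\Delta$, then $\alpha=\beta_i$ for some $i$.

\noindent$(3)$ If $F$ has a universal lattice of rank $r$, then $y_i\in\cE$,
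$m_i\ll\sqrt\Delta$ and $\ov{\beta_i}\ll1/q_{i+1}$ for all $i\ge0$.
\end{lem}

\begin{proof}
By (\ref{det}), $\sqrt\Delta=m_i(\beta_{i+1}/\beta_i-y_i)$. Since
$\beta_{i+1}/\beta_i>c_i-1$, we obtain (1).

The ratios $\beta_i/\ov{\beta_i}$ increase from $1$ to infinity. So in (2) we can write
$\alpha=a\beta_i+b\beta_{i+1}$ with integers $a,b\ge0$. Then
$\alpha\ov\alpha\ge ab\sqrt\Delta$ by (\ref{det}). Hence $ab=0$, and (2) follows.

For (3), identify $\OF$ with $\z^2$ by the basis $\beta_0,\beta_1$. Then $\beta_i=e_i$ and
$$\sqrt\Delta\,\lambda_i(\alpha)=(\ov{\beta_i}-\ov{\beta_{i+1}})\,\alpha
+(\beta_{i+1}-\beta_i)\,\ov\alpha,$$
which is positive for $\alpha\in\OF^+$. Taking for $M$ the universal lattice and for
$\Phi$ its quadratic map, we see that $y_0\in\cE$. Hence $y_i\in\cE$ and
$\sqrt\Delta\ge m_i(1-y_i)\ge\kappa m_i$. The last bound follows from (\ref{approx}), as
$\ov{\beta_i}=q_iy_0-p_i$.
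\end{proof}

For large $Y$, let $\cF(Y)$ be the set of real quadratic fields with $Y<T\le2Y$ that have
a universal lattice of rank $r$. We say that $F$ has {\it type} $(w,m)$ if
$w=(c_1,\dots,c_{i-1})$ and $m=m_i$ for some $i\ge1$. Thus a field has one type for each
$i$. When a type is under discussion, we write
$$p=p(w),\qquad q=|w|,\qquad\beta=\beta_i,\qquad t=\tr(\beta).$$
Then
\begin{equation}\label{line}
m=p^2-Tpq+Nq^2,\qquad t=qT-2p.
\end{equation}
In particular $m\equiv p^2\pmod q$ and $\gcd(m,q)=1$. The fields of a given type have
\begin{equation}\label{param}
(T,N)=(T_0+qk,\;N_0+pk),\qquad k\in\z,
\end{equation}
with fixed $T_0,N_0$. So $O(Y/q)$ of them lie in $\cF(Y)$, provided that $q\le Y$. By
Lemma \ref{field}(3) and $\beta\le2qY$, we have for $F\in\cF(Y)$ and $\eta\ge0$ that
\begin{equation}\label{msize}
q_{i+1}>Y^{1-\eta}\quad\Longrightarrow\quad\ov\beta\ll Y^{\eta-1}
\ \text{ and }\ m\ll qY^\eta.
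\end{equation}
In this case there are $O(Y^\eta)$ possible values of $m$ for each $w$.

\begin{lem}\label{gap}
Let $\eta:(0,1)\to(0,1)$ be any function. There are a finite set
$\mathcal D\subset(0,1)$ and $\tau>0$ such that all but $O(Y^{1-\tau})$ fields in
$\cF(Y)$ satisfy
$$q_i\le Y^{1-\delta}\quad\text{and}\quad q_{i+1}>Y^{1-\eta(\delta)}$$
for some $\delta\in\mathcal D$ and some $i\ge1$.
\end{lem}

\begin{proof}
Choose $1/2=\delta_{2r}\ge\dots\ge\delta_0>0$ successively so that
$$2(C+2)\delta_j\le\min\{\eta(\delta_{j+1}/2),\,1/4\},$$
and put $Z_j=Y^{\delta_j}$. For $F\in\cF(Y)$, let $w$ be the longest prefix of its
expansion with $|w|\le Y$. By (\ref{param}), and (\ref{msize}) with $\eta=0$, each $w$
arises from $O(Y/|w|)$ fields. Apply Lemma \ref{compress} to $\tilde w$. We get an index
$j$ such that $w=uv$, where $v$ is the longest suffix with $|v|\le Z_{j+1}$, and
$\tilde v\in\cS(Z_j,Z_{j+1})$. Put $Z=Z_j^{C+2}$.

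By (\ref{mult}) and Lemma \ref{sum}, the number of fields with $|v|>Z$ is
$$\ll\sum_{u,v}\frac Y{|u||v|}\ll Y^{1+\varepsilon}\,\frac{Z_j^C\log Y}{Z}
\ll Y^{1-\delta_0},$$
where we take $\varepsilon=\delta_0/2$. These are the exceptional fields.

If $|w|\le Y/Z$, the conclusion holds with $q_i=|w|$ and $\delta=(C+2)\delta_j$. There
remains the case $|v|\le Z$ and $|w|>Y/Z$. Here $|u|>Y/Z^2>1$, so we can write $u=u'c$
with a letter $c$. The maximality of $v$ gives $|cv|>Z_{j+1}$, and hence
$|u'|\ll Y^{1-\delta_{j+1}}$. The conclusion holds with $q_i=|u'|$, $q_{i+1}=|u|$ and
$\delta=\delta_{j+1}/2$.
\end{proof}

Our next aim is to improve the bound $O(Y/q)$ by a power of $Y$ for the fields with
$m\nmid t$. When $m$ is small, we use the powers of $\beta$.

\begin{lem}\label{small}
Let $0<\delta<1$, $q\le Y^{1-\delta}$ and $m\le Y^{\delta/8}$. The number of fields in
$\cF(Y)$ of type $(w,m)$ with $m\nmid t$ is $O(Y^{1-\delta/13}/q)$.
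\end{lem}

\begin{proof}
As $\beta$ is primitive, we have $(\beta)=\mathfrak r\mathfrak s$, where $\mathfrak r$ is
a product of ramified primes and $\mathfrak s$ is a product of split primes that is
coprime to $\ov{\mathfrak s}$. Let $s$ be the norm of $\mathfrak s$. If $s=1$, then $m$
divides $\beta^2=t\beta-m$, and so $m\mid t$. Hence $s>1$.

We fix the divisor $s$ of $m$, and choose $l\ge1$ so that $a=s^{2l}$ satisfies
$Y^{\delta/4}\le a\le Y^{\delta/2}$. The element $\beta^{2l}/(m/s)^l$ generates
$\mathfrak s^{2l}$, so it is primitive of norm $a$. By Lemma \ref{field}(2), it equals
some $\beta_j$. By (\ref{det}), $\beta_j\ov{\beta_{j+1}}=\ov{\beta_1}-b$ for an integer
$b$. Thus
$$\frac{\ov{\beta_1}-b}{a}=y_j\in\cE.$$
Since $0<\ov{\beta_1}<1$, Lemma \ref{cover} leaves $O(a^{2/3})$ possible values of $b$.

The norm $b^2-Tb+N$ of $\ov{\beta_1}-b$ is divisible by $a$. By (\ref{param}), this means
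$$k(qb-p)\equiv b^2-T_0b+N_0\pmod a.$$
We have $qb-p\equiv q\ov{\beta_1}-p=\ov\beta\pmod{\mathfrak s}$, and $\ov\beta$ is coprime
to $\mathfrak s$. So $qb-p$ is coprime to $a$, and $b$ determines $k$ modulo $a$. As $k$
ranges over an interval of length $Y/q\ge a$, we obtain $O(a^{-1/3}Y/q)$ fields. The
lemma follows, since $a^{-1/3}\le Y^{-\delta/12}$ and $m$ has $Y^{o(1)}$ divisors.
\end{proof}

For large $m$ we need Weyl's equidistribution theorem, in the quantitative form of
\cite[Proposition 4.3]{GT}. Here $\|x\|$ is the distance from $x$ to $\z$, and
$\|\psi\|_{\rm Lip}$ is the sum of the supremum norm and the Lipschitz constant of
$\psi$.

\begin{lem}\label{weyl}
Let $G(n)=\sum_{l=0}^R\alpha_l\binom nl$ be a real polynomial, and let $0<\rho<1/2$.
Suppose that some Lipschitz function $\psi$ on $\mathbb R/\z$ satisfies
$$\Big|\frac1K\sum_{n=1}^K\psi(G(n))-\int\psi\Big|>\rho\,\|\psi\|_{\rm Lip}.$$
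Then there is an integer $1\le h\ll\rho^{-A}$ with $\|h\alpha_l\|\ll\rho^{-A}K^{-l}$ for
$1\le l\le R$. The number $A$ and the implied constants depend only on $R$.
\end{lem}

\begin{lem}\label{large}
For $0<\delta<1$, there is $\tau>0$ with the following property. If $q\le Y^{1-\delta}$
and $m>Y^{\delta/8}$, then the number of fields in $\cF(Y)$ of type $(w,m)$ is
$O(Y^{1-\tau}/q)$.
\end{lem}

\begin{proof}
Suppose not. Then there is a sequence of triples $(Y,w,m)$ as in the statement, with
$Y\to\infty$, for which the number of fields is at least $Y^{1-o(1)}/q$. We argue along
this sequence. A subset of a finite progression is called {\it dense} if its relative
density is at least $Y^{-o(1)}$. We shall show that on a dense subset of a suitable
progression, many further letters are polynomials in the parameter, and that this makes
the norms $m_j$ too large.

Put $s=\lfloor1/\delta\rfloor+1$ and $\zeta=\delta/(3s)$, and let $w$ have $i-1$ letters.
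For $\nu=0,\dots,s$ we construct the following data.
\begin{itemize}
\item A progression $k=k_0+hn$ $(1\le n\le K)$ in (\ref{param}), on which $Y<T\le2Y$,
with $1\le h\le Y^{o(1)}$ and $K\ge Y^{\delta-\nu\zeta-o(1)}$.
\item A dense set $S\subseteq\{1,\dots,K\}$ whose elements give fields in $\cF(Y)$ of
type $(w,m)$.
\item An index $j\ge i$ and integer-valued polynomials $c_1(n),\dots,c_{j-1}(n)$ of
bounded degree, which are the first $j-1$ letters of the field for every $n\in S$. The
first $i-1$ are the letters of $w$, and exactly $\nu$ of the others are nonconstant.
\end{itemize}
For $\nu=0$ we take $h=1$ and $j=i$. Note that always $K\ge Y^{2\delta/3-o(1)}$.

Given such data, $t=t_0+q^2hn$ is linear in $n$. For real $n\in[1,K]$, let
$\beta(n)>\ov\beta(n)$ be the roots of $x^2-tx+m$. They are real because $t>Y-2$ and
$m\ll Y$. Define functions
$$\beta_0=\ov{\beta_0}=1,\qquad\beta_1=(\beta+p)/q,\qquad\ov{\beta_1}=(\ov\beta+p)/q,$$
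and define $\beta_l,\ov{\beta_l}$ for $l\le j$ by the recursion with the letters $c_l(n)$.
For $n\in S$ they have their usual meaning.

Call a function of $n$ {\it tame} if it is a rational function of $\beta$ of bounded
degree. Since $t=\beta+m/\beta$, the function $n$ and all the functions just defined are
tame, and the derivative of a tame function is tame. As $\beta(n)$ is increasing, a
nonzero tame function has $O(1)$ zeros and poles in $[1,K]$.

Steps 1 and 2 pass from $\nu<s$ to $\nu+1$. Put $W=Y^{\delta/4}$.

\smallskip
{\it Step 1. There are a dense set $S'\subseteq S$ and a word $u$ such that, for
$n\in S'$, the letters following $c_{j-1}(n)$ begin with $u$, and the next letter $c(n)$
takes each value only $O(W)$ times on $S'$.}

The function $f=\ov{\beta_j}/\ov{\beta_{j-1}}$ is tame, and $f(n)=y_{j-1}\in\cE$ for
$n\in S$. This value is a root of $m_{j-1}x^2-bx+m_j$, where $b$ is an integer with
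$b^2=\Delta+4m_{j-1}m_j$. The coefficients and roots of this polynomial are $O(Y)$.
Distinct $n,n'\in S$ give distinct fields, so the resultant of their polynomials is a
nonzero integer. Hence $|f(n)-f(n')|\gg Y^{-7}$.

Cut $[1,K]$ into $O(1)$ intervals on which $f$ is smooth and $f'$ is monotone and of
constant sign. In each of them, the parts where $|f'|<Y^{-9}$ and where $|f'|>1$ contain
at most one point of $S$ each. Subdividing the rest dyadically, we find an interval $J$
and $Y^{-9}\le\sigma\le1$ such that $\sigma\le|f'|\le2\sigma$ on $J$ and $S\cap J$ is
dense in $\{1,\dots,K\}$. Any interval of length $\lambda$ contains $f(n)$ for
$O(1+\lambda/\sigma)$ integers $n\in J$.

For $n\in S\cap J$, let $uc$ be the shortest nonempty prefix of the expansion of $f(n)$
with $|uc|^2\ge1/(\sigma W)$, where $c$ is its last letter. By (\ref{approx}), each word
$uc$ arises from $O(W)$ values of $n$.

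Sort the nonempty words $u$ into $O(\log Y)$ ranges $P\le|u|<2P$. For a range that
occurs, $H=1/(\sigma P^2)$ exceeds $W$. The fractions $p(u)/|u|$ in this range are
$\gg P^{-2}$ apart and lie within $O(P^{-2})$ of the interval $f(J)$, whose length is at
most $2\sigma K$. So the range contains $O(K/H+1)$ words $u$. For each of them,
(\ref{tail}) expresses $f(n)$ as the image of a point of $\cE$ under a fixed map whose
derivative is $O(P^{-2})$. By Lemma \ref{cover}, $f(n)$ lies in one of $O(H^{2/3})$
intervals of length $O(\sigma)$. So each $u$ arises from $O(H^{2/3})$ values of $n$.

The ranges with $H\le K$ therefore account for only $O(KW^{-1/3}\log Y)$ values of $n$.
The other ranges, together with the empty word, contain $O(\log Y)$ words. One of these
arises from a dense set $S'$, as claimed.

\smallskip
{\it Step 2. On a dense subset of a subprogression, $c(n)$ is a nonconstant polynomial.}

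Let $g$ be the tame function, a M\"obius transform of $f$, whose value at $n\in S'$ is
the reciprocal of the tail following $u$. Then $c(n)=\lceil g(n)\rceil$, and Lemma
\ref{field} gives
\begin{equation}\label{gE}
1<g(n)<3Y,\qquad c(n)-g(n)\in\cE\qquad(n\in S').
\end{equation}
Put $R=\lceil5/\zeta\rceil$ and $D=KY^{-\zeta/2}$. We subdivide as in \cite{BP}. All but
$O(1)$ points of $S'$ lie in $O(1)$ intervals on which $1\le g\le3Y$ and $g^{(R)}$ is
monotone and does not change sign. At a point $x$ at distance at least $D$ from both ends
of such an interval, we have $|g^{(R)}(x)|\ll YD^{-R}$. To see this, take the $R$-th
difference of $g$ with step $D/R$ on the side of $x$ on which $|g^{(R)}|$ is at least
$|g^{(R)}(x)|$.

Discard the $O(D)$ points within $2D$ of the ends, and cover the rest of $S'$ by
$O(Y^\zeta)$ runs of $K_1=\lfloor KY^{-\zeta}\rfloor$ consecutive integers. In one of
these runs $S'$ has density $\rho\ge Y^{-o(1)}$. We translate it to $\{1,\dots,K_1\}$ and
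restrict $S'$ to it. By Taylor's theorem, there is a polynomial
$G(n)=\sum_{l<R}\alpha_l\binom nl$ such that $g-G\ll Y^{1-\zeta R/2}$ there. In
particular, $|g-G|\le1/Y$.

Let $H=(A_0/\rho)^3$ with a large constant $A_0$, and define
$$\psi(x)=\max\{0,\;1-H\,{\rm dist}(x,-\cE)\}\qquad(x\in\mathbb R/\z).$$
Lemma \ref{cover} gives $\int\psi\ll H^{-1/3}$, so $\int\psi\le\rho/4$ for a suitable
$A_0$. By (\ref{gE}), $\psi(G(n))\ge1/2$ for $n\in S'$. As
$\|\psi\|_{\rm Lip}\le1+H=Y^{o(1)}$, Lemma \ref{weyl} gives integers
$1\le h_1\le Y^{o(1)}$ and $b_l$ with $|\alpha_l-b_l/h_1|\le Y^{o(1)}K_1^{-l}$ for
$l\ge1$. Write
$$G=G_0+G_1,\qquad G_0(n)=\frac1{h_1}\sum_{1\le l<R}b_l\binom nl.$$
Then $G_0$ has period $h_1R!$ modulo $1$, and $|G_1'|\le Y^{o(1)}/K_1$ on $[1,K_1]$.

Partition $\{1,\dots,K_1\}$ into progressions of difference $h_1R!$ and length
$K_1Y^{-o(1)}$, on each of which $G_1$ varies by at most $\kappa/2$. Choose one in which
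$S'$ is dense. On it, $G_0$ is a constant plus a polynomial $G_2$ that is integer-valued
in the parameter of the progression. For $n\in S'$ in this progression, the integer
$$c(n)-G_2(n)=(c(n)-g(n))+(g(n)-G(n))+G_1(n)+\text{constant}$$
lies in a fixed interval of length $(1-\kappa)+2/Y+\kappa/2<1$. It is therefore constant,
and $c(n)$ agrees with an integer-valued polynomial. This polynomial is nonconstant by
Step 1, because it agrees with $c(n)$ at $Y^{2\delta/3-o(1)}$ or more points of $S'$.
Appending $u$ and $c(n)$ to the letters and changing the parameter, we obtain the data
for $\nu+1$.

\smallskip
{\it Step 3. The data for $\nu=s$ cannot exist.}

Expand $\beta_l$ and $\ov{\beta_l}$ as formal Laurent series in $1/n$, and let $\deg$
denote the degree in $n$. We make an observation about any sequence satisfying
$\xi_{l+1}=c_l(n)\xi_l-\xi_{l-1}$. If $\deg\xi_l>\deg\xi_{l-1}$ for one $l$, then from
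that point on a constant letter preserves the degree and a nonconstant letter raises it.
Indeed, after a constant word $v$ the current term is $|v|\xi_l-p(v)\xi_{l-1}$, of degree
$\deg\xi_l$, and the preceding term has degree at most $\deg\xi_l$. A nonconstant letter
then produces a term of larger degree, which restores the hypothesis.

Since $\deg\beta_1=1>\deg\beta_0$, we get $\deg\beta_j\ge s+1$. For the conjugates, we
have
$$\ov{\beta_i}=\ov\beta=\frac m{q^2h}\,n^{-1}+\cdots,\qquad
\ov{\beta_{i-1}}=\frac{1+q_{i-1}\ov\beta}q=\frac1q+\cdots,$$
where the dots stand for terms of lower degree. Hence
$\ov{\beta_{i+1}}=c_i(n)\ov{\beta_i}-\ov{\beta_{i-1}}$ can have negative degree only if
$c_i(n)$ is linear with slope $qh/m$. That slope would be an integer, and $\gcd(m,q)=1$,
so $m$ would divide $h$. This is impossible, as $h\le Y^{o(1)}$ and $m>Y^{\delta/8}$.
Therefore $\deg\ov{\beta_{i+1}}\ge0>\deg\ov{\beta_i}$, and the observation gives
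$\deg\ov{\beta_j}\ge s-1$.

It follows that
$$m_j(n)=\beta_j\ov{\beta_j}=p_j^2-Tp_jq_j+Nq_j^2$$
is an integer-valued polynomial of some bounded degree $e\ge2s>2/\delta$. Its leading
coefficient is at least $1/e!$ in absolute value. But $m_j(n)\ll Y$ on $S$ by Lemma
\ref{field}(3), and $S$ contains $e+1$ points with mutual distances $\gg\#S$. By Lagrange
interpolation, the leading coefficient is
$$\ll Y(\#S)^{-e}\le Y^{1-4/3+o(1)}.$$
This contradiction proves the lemma.
\end{proof}

The following lemma will be used to sum over the types with $m\mid t$.

\begin{lem}\label{pal}
Let $m\ge1$ be square-free and let $P\ge1$. Consider the admissible words $w$ with
$P\le|w|<2P$ and $p(w)^2\equiv m\pmod{|w|}$. If $m>1$, there are $O(m^2P^{2/3})$ of
them. If $m=1$, all but $O(P^{2/3})$ of them are of the form $uc\tilde u$, where $c$ is a
letter.
\end{lem}

\begin{proof}
We may assume that $w=(c_1,\dots,c_n)$ is nonempty. Put $p=p(w)$ and $q=|w|$. The binary
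form
$$\varphi(x,y)=\frac{(qx+py)^2-my^2}q=qx^2+2pxy+\frac{p^2-m}q\,y^2$$
has an integral Gram matrix, and it determines $w$. For $0\le l\le n$, the number
$z_l=pq_l-qp_l$ equals $|(c_{l+1},\dots,c_n)|$, and $z_{n+1}=0$.

Choose $j$ with $q_j\le\sqrt q<q_{j+1}$ and write $w=uc_jv$, so that $|u|=q_j$ and
$|v|=z_j$. By (\ref{mult}), $z_j\ll\sqrt q$ and $z_{j-1}\ll q/|u|$. In the basis
$e_j,e_{j-1}$, the Gram matrix of $\varphi$ has the integer entries
$$a=\frac{z_j^2-mq_j^2}q,\qquad b=\frac{z_jz_{j-1}-mq_jq_{j-1}}q,\qquad
a'=\frac{z_{j-1}^2-mq_{j-1}^2}q.$$
Thus $a\ll m$, $b\ll m\sqrt q/|u|$ and $b^2-aa'=m$. If $a\ne0$, then $u,a,b$ determine
$\varphi$. By Lemma \ref{sum}, this case gives
$$\ll\sum_{|u|\le\sqrt{2P}}\frac{m^2\sqrt P}{|u|}\ll m^2P^{2/3}$$
words.

If $a=0$, then $m=1$ and $z_j=q_j$. By (\ref{concat}), $q=q_j(z_{j-1}-q_{j-1})$, and so
$$a'=\frac{z_{j-1}+q_{j-1}}{q_j}=c_j+\frac{p(\tilde u)-p(v)}{|u|}.$$
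Since $a'$ is an integer and $|u|=|v|$, we have $p(\tilde u)=p(v)$. Hence $v=\tilde u$.
\end{proof}

The last two lemmas explain the number $12$.

\begin{lem}\label{twelve}
Put $C_0=1160^2$. Let $\beta\in\OF^+$ be primitive of norm $m$, and suppose that
$\theta=\beta/\ov\beta$ is a unit. If
$$C_0<m<\sqrt\Delta/C_0,\qquad\beta<\Delta/C_0,\qquad\ov\beta<1/C_0,$$
then every universal $\OF$-lattice has rank at least $12$.
\end{lem}

\begin{proof}
We use repeatedly that $\xi\in\OF$ is rational if $|\xi|,|\ov\xi|<\sqrt\Delta/2$. For
$\alpha\in\{1,\beta,\theta\}$ and $1\le n\le290$, choose a vector $v_{\alpha,n}$ in the
lattice with $Q(v_{\alpha,n})=n\alpha$. The element
$\gamma=2B(v_{\alpha,n},v_{\alpha',n'})$ of $\OF$ satisfies
$$|\gamma|\le580\sqrt{\alpha\alpha'},\qquad|\ov\gamma|\le580\sqrt{\ov{\alpha\alpha'}}.$$

Suppose first that $\alpha=\alpha'$. Both conjugates of $\gamma\ov\alpha$ have absolute
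value at most $580m<\sqrt\Delta/2$, so $\gamma\in\q\alpha\cap\OF=\z\alpha$. Thus
$Q/\alpha$ is an integer-valued positive definite form on the $\z$-span of the
$v_{\alpha,n}$. It represents $1,\dots,290$, and hence all positive integers by the
290-Theorem \cite{BH}. No such form has rank less than $4$. So the Gram matrix of the
$v_{\alpha,n}$ has rank at least $4$.

It remains to show that $\gamma=0$ when $\alpha\ne\alpha'$. For the pair $(1,\beta)$, we
have $|\gamma|<\sqrt\Delta/2$ and $|\ov\gamma|<1/2$. So $\gamma$ is a rational integer,
and it is zero. For the pair $(\beta,\theta)$, the same argument applies to the conjugate
of $\gamma/\theta$, because $\beta/\theta=\ov\beta$. For the pair $(1,\theta)$, we use
$\theta=\beta^2/m$. Both conjugates of $\gamma\ov\beta$ have absolute value at most
$580\sqrt m$, so $\gamma\in\z\beta$. But $|\gamma|\le580\beta/\sqrt m<\beta$, and
therefore $\gamma=0$.
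\end{proof}

\begin{lem}\label{construct}
Let $a\ge1$ and $n\ge3$ be odd integers such that $\Delta=a(an^2-4)$ is square-free. Then
$F=\q(\sqrt\Delta)$ has $(T,N)=(an,a)$, and it has a classic universal lattice of rank
$12$. If $a=1$, it has one of rank $8$.
\end{lem}

\begin{proof}
We have $\Delta\equiv1\pmod4$ and $(an-2)^2<\Delta<(an)^2$, which gives $T$ and $N$. Let
$\beta=\beta_1$. Then $\theta=\beta/\ov\beta=\beta^2/a=n\beta-1$ is a totally positive
unit. Both $1,\beta$ and $\beta,\theta$ are $\z$-bases of $\OF$. The two cones they span,
multiplied by all powers of $\theta$, cover $\OF^+$. So every element of $\OF^+$ is
$\theta^k(x+y\beta)$ or $\theta^k(x+y\ov\beta)$ with integers $k$ and $x,y\ge0$. Up to an
even power of $\theta$, it is therefore one of
\begin{equation}\label{four}
x+y\beta,\qquad x+y\ov\beta,\qquad x\theta^{-1}+y\ov\beta,\qquad x\theta+y\beta.
\end{equation}

Write $a$ as a sum of four squares. Multiplication by the corresponding quaternion is
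given by a matrix $U\in M_4(\z)$ with $U^TU=aI$. On $F^4$ with the bilinear form
$B(v,v')=\beta\,v\cdot v'$, consider the lattice
$$L'=\OF^4+\beta^{-1}U\OF^4.$$
For $v,v'\in\OF^4$, we have
$$B(v,\beta^{-1}Uv')=v\cdot Uv',\qquad
B(\beta^{-1}Uv,\beta^{-1}Uv')=\ov\beta\,v\cdot v'.$$
So $L'$ is classic, and by the four-square theorem it represents both $y\beta$ and
$y\ov\beta$ for every integer $y\ge0$. Hence
$$\langle1,1,1,1\rangle\perp\langle\theta,\theta,\theta,\theta\rangle\perp L'$$
represents all the elements (\ref{four}), and it is universal.

If $a=1$, then $\beta$ is a unit, and every element of $\OF^+$ is $\beta^k(x+y\beta)$
with $x,y\ge0$. So $\langle1,1,1,1,\beta,\beta,\beta,\beta\rangle$ is universal, as in
\cite{Ki}.
\end{proof}

\section{Main Theorem}

We can now determine the order of $\cN_r(X)$ for every $r\ge8$. Let $\cN_r^{\rm cl}(X)$
be the corresponding number for classic lattices, so that
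$\cN_r^{\rm cl}(X)\le\cN_r(X)$. Both numbers are nondecreasing in $r$, since one may add
a summand $\langle1\rangle$ to a universal lattice.

\begin{thm}\label{main}
For fixed $r$ and $X\to\infty$, we have
$$\cN_r(X)\asymp\cN_r^{\rm cl}(X)\asymp
\begin{cases}
\sqrt X&\text{if }8\le r\le11,\\
\sqrt X\,\log X&\text{if }r\ge12.
\end{cases}$$
\end{thm}

\begin{proof}
We begin with the lower bounds. Let $3\le n\le X^{1/8}$ be odd, and put
$A=\sqrt X/n\ge n^3$. For odd $a\le A$, the numbers $a$ and $an^2-4$ are odd and coprime.
If the square of a prime $\ell$ divides one of them, then
$3\le\ell\le n\sqrt A\le A^{5/6}$. Each such $\ell$ excludes at most $A/\ell^2+2$ odd
values of $a$. As $\sum_{\ell\ge3}\ell^{-2}<1/4$, the number $a(an^2-4)\le X$ is
square-free for at least $A/4-O(A^{5/6})$ odd values of $a$. By Lemma \ref{construct},
distinct pairs $(a,n)$ give distinct fields. Summing over $n$, we obtain
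$\cN_{12}^{\rm cl}(X)\gg\sqrt X\log X$. The same sieve applied to $n-2$ and $n+2$, with
$a=1$ and odd $n\le\sqrt X$, gives $\cN_8^{\rm cl}(X)\gg\sqrt X$.

For the upper bounds, it suffices by dyadic summation to show that
\begin{equation}\label{goal}
\#\cF(Y)\ll Y\log Y,\qquad\text{and}\qquad\#\cF(Y)\ll Y\quad\text{if }r\le11.
\end{equation}
For $0<\delta<1$, choose $0<\tau(\delta)\le\delta/13$ for which Lemma \ref{large} holds.
Apply Lemma \ref{gap} with $\eta(\delta)=\tau(\delta)/2$. Since $\mathcal D$ is finite,
we may fix $\delta\in\mathcal D$, write $\eta=\eta(\delta)$, and count the fields having
a type $(w,m)$ with
$$q=q_i\le Y^{1-\delta},\qquad q_{i+1}>Y^{1-\eta}.$$
By (\ref{msize}), there are $O(Y^\eta)$ values of $m$ for each $w$, and
\begin{equation}\label{sizes}
m\ll Y^{1-\delta/2},\qquad\beta\le2Y^{2-\delta},\qquad\ov\beta\ll Y^{\eta-1}.
\end{equation}
By Lemmas \ref{small}, \ref{large} and \ref{sum}, the number of these fields with
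$m\nmid t$ is
$$\ll Y^\eta\sum_{|w|\le Y}\frac{Y^{1-2\eta}}{|w|}\ll Y^{1-\eta/2}.$$

Now suppose that $m\mid t$. Then $\beta/\ov\beta=\beta^2/m=(t/m)\beta-1$ is a unit. Since
$\beta$ is primitive, $m$ is square-free. By (\ref{line}) and $\gcd(m,q)=1$, the type
determines $T$ modulo $mq$, so it accounts for $O(Y/(mq)+1)$ such fields. By Lemma
\ref{sum}, the number of types is $O(Y^{1-\delta/2})$. Thus, apart from $O(Y^{1-\tau})$
fields for some $\tau>0$, our count is
\begin{equation}\label{Sigma}
\ll Y\sum_{(w,m)}\frac1{m|w|},
\end{equation}
where the sum runs over the types that occur in this way with $m\mid t$. We divide these
types into three classes.

\smallskip
(i) {\it The types with $m\ge|w|^{1/10}$.} Here $m$ lies in one residue class modulo
$|w|$ and $m\ll Y$. So their sum is
\begin{equation}\label{one}
\ll\sum_w\Big(\frac1{|w|^{11/10}}+\frac{\log Y}{|w|^2}\Big)\ll\log Y.
\end{equation}

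(ii) {\it The types with $m=1$ and $w=uc\tilde u$.} Here $|w|\gg c|u|^2$ by (\ref{mult}).
So their sum is
\begin{equation}\label{two}
\ll\sum_u\frac1{|u|^2}\sum_{c\le Y}\frac1c\ll\log Y.
\end{equation}

(iii) {\it The remaining types.} By Lemma \ref{pal}, those with $P\le|w|<2P$ contribute
\begin{equation}\label{three}
\ll\sum_{m\le(2P)^{1/10}}\frac{m^2P^{2/3}}{mP}\ll P^{-2/15}.
\end{equation}
Summing over $P=1,2,4,\dots$, we get $O(1)$. This proves the first bound in
(\ref{goal}).

\smallskip
Finally, let $r\le11$. By (\ref{sizes}) and Lemma \ref{twelve}, every type in
(\ref{Sigma}) has $m\le C_0$ once $Y$ is large. So class (i) contains only $O(1)$ types.

In class (ii), let $c=c_j$ be the middle letter. In the notation of the proof of Lemma
\ref{pal}, we have $q\beta_j=z_j+q_j\beta$ and $z_j=q_j=|u|$. Since $\beta\ov\beta=1$, it
follows that
$$\frac{\beta_j}{\ov{\beta_j}}=\beta,\qquad
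m_j=\frac{|u|^2(t+2)}{q^2}\ge\frac{T-2}q\gg Y^\delta.$$
We also have $\beta_j<\beta\le2Y^{2-\delta}$. By Lemma \ref{field},
$(c-2)m_j<\sqrt\Delta$ and $\ov{\beta_j}\ll1/q_{j+1}\ll1/c$. If $c$ exceeded a suitable
constant, Lemma \ref{twelve} would apply to $\beta_j$ and give $r\ge12$. Hence $c$ is
bounded, and the sum over class (ii) is $O(1)$ as in (\ref{two}). This proves the second
bound in (\ref{goal}).
\end{proof}

\begin{thm}\label{unit}
For every $r$ and $\varepsilon>0$, there is $\tau>0$ such that all but
$O(X^{1/2-\tau})$ of the fields counted by $\cN_r(X)$ have fundamental unit less than
$\Delta^{1+\varepsilon}$.
\end{thm}

\begin{proof}
We follow the proof of Theorem \ref{main}. By Lemma \ref{sum}, (\ref{one}) and
(\ref{three}), the types with $|w|>Y^{\varepsilon/2}$ in classes (i) and (iii) contribute
$O(Y^{1-\tau})$ to (\ref{Sigma}) for some $\tau>0$. For every other type in that sum,
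consider the unit $\beta^2/m>1$ if $|w|\le Y^{\varepsilon/2}$, and the unit $\beta>1$ if
the type is in class (ii). The first is at most $4Y^{2+\varepsilon}$, and the second is
at most $2Y^2$. Both are less than $\Delta^{1+\varepsilon}$ for large $Y$. Dyadic
summation completes the proof.
\end{proof}

\begin{rmk}
Theorem \ref{main} gives the order of magnitude of $\cN_r(X)$ and not an asymptotic
formula. We do not know whether $\cN_r(X)/\sqrt X$ for $8\le r\le11$, or
$\cN_r(X)/(\sqrt X\log X)$ for $r\ge12$, tends to a limit.
\end{rmk}

\end{document}
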